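\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\begin{center}
\Large\textbf{MAGNETIC RIGID BODIES IN AN INCOMPRESSIBLE CONDUCTING FLUID: GLOBAL WEAK SOLUTIONS WITH DISCONTINUOUS PERMEABILITY}
\end{center}
\begin{center}
Claude\\
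Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider finitely many rigid bodies moving in a viscous, incompressible, electrically conducting fluid, and we allow the magnetic permeability to jump across the moving interfaces. We prove that weak solutions satisfying the energy inequality exist globally in time. The bodies may have arbitrary shapes and may be insulating or conducting, with a magnetic law that can be nonlinear, anisotropic and remanent. The coefficients of the fluid, including its permeability, need only be bounded and measurable. The proof couples a Galerkin method in a moving basis with an exact solution of the induction equation in Lagrangian coordinates. The Maxwell stress is identified by compensated compactness, and collisions are continued as perfectly inelastic ones.
\end{abstract}

\section{Introduction}

This article concerns rigid bodies that move freely in an electrically conducting incompressible fluid and differ from it in their magnetic properties. We prove the global existence of weak solutions. In this situation the magnetic field is discontinuous across interfaces which are themselves unknown, and it exerts a force on the bodies even if they carry no current.

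For \emph{fluid-rigid body interaction} without electromagnetic effects, weak solutions up to the first collision were constructed, among others, in \cite{CST,DE}. Global solutions are due to San Mart\'in, Starovoitov and Tucsnak \cite{SST} in two dimensions and to Feireisl \cite{F} in three. In the latter work, bodies stay attached once they have collided. Brandt and Nguyen \cite{BN} recently used such a continuation for a body in a liquid crystal.

In \emph{magnetohydrodynamics}, Gerbeau and Le Bris \cite{GL} obtained global weak solutions for nonhomogeneous incompressible fluids with variable viscosity and conductivity but constant permeability. For two different conducting liquids with a sharp interface, local well-posedness is shown in \cite{FS}.

The two subjects were combined by Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper \cite{BNSS}. They proved the existence of a weak solution for one insulating body of class $C^2$ in a simply connected container of class $C^2$, until the body reaches the wall. Scherz \cite{S} treated several insulating bodies in a compressible fluid. Both results require the permeability to be the same constant in the fluid and in the solid, so that the magnetic induction belongs to $H^1$ in the whole container. Scherz and Schl\"omerkemper \cite[Section 6]{SS} derived a model with two different permeabilities (see \cite{thesis} for its incompressible version) and pointed out that, because of this jump, the existence of weak solutions is open. Bedrossian, Schang and Weber \cite{BSW} admit a piecewise constant permeability in a model of the Earth's core. There the solid is a ball rotating about its fixed center, so the interface stays in place.

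Our main result, Theorem \ref{main}, extends that of \cite{BNSS} as follows.
\begin{itemize}
\item The permeability may jump across the moving interfaces, and also inside the fluid. Nonlinear magnetic materials and permanent magnets are included.
\item The solution exists on any given time interval, whether or not collisions occur.
\item There may be any finite number of bodies, each with conducting and insulating parts. No regularity of their boundaries is needed, and the container is any bounded Lipschitz domain.
\item Viscosity and conductivity may be discontinuous, and the fluid density may vanish.
\end{itemize}
Our model contains the magnetic force on the bodies, as the energy balance demands when the permeability jumps. This force is absent in \cite{SS}. For the system without it we prove local existence in Theorem \ref{variant}. Compressible fluids are not considered here.

The proof has two main points. First, the work of the Maxwell stress has to cancel exactly in the approximate energy balance, although the magnetic law is discontinuous and moves with the material. We achieve this by solving the induction equation in the Lagrangian coordinates of the approximate velocity, where the discontinuities are at rest. Second, the magnetic field has to converge strongly, although we have neither an $H^1$-bound nor, in the insulators, a bound on its time derivative. We obtain this convergence in the conductors by the div-curl argument of Murat and Tartar \cite{M} and then extend it to the whole container.

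Several further tools are known. Changes of variables which are rigid near a body are used for instance in \cite{T}. Replacing an insulator by a poor conductor is common for eddy current problems, see \cite{BLS} and, for a penalty method with moving conductors, \cite{BLRS}. The compactness argument for the velocity goes back to Hopf \cite{H}, and the treatment of collisions follows the idea of \cite{F}.

Sections \ref{model} and \ref{weak} contain the model and the results. The approximate system is set up in Section \ref{approx} and solved in Section \ref{exist}. The limit passage in Section \ref{limit} gives a solution on a short interval, which we continue in Section \ref{cont}. Auxiliary results are collected in Section \ref{app}.

\subsection{Model description}\label{model}

Let $\Omega\subset\R^3$ be the container, $T>0$ and $Q:=(0,T)\times\Omega$. The $i$-th body initially occupies a compact set $S_i$, of which a compact part $I_i$ is insulating. Its motion is a curve $X_i(t)$ in the group $SE(3)$ of orientation preserving isometries. We put
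\[
S_i(t):=X_i(t)(S_i),\qquad S(t):=\bigcup_{i=1}^N S_i(t),\qquad I(t):=\bigcup_{i=1}^N X_i(t)(I_i),
\]
and $S:=S(0)$, $I:=I(0)$. The sets of all $(t,x)$ with $t\in[0,T]$ and $x\in S(t)$ or $x\in I(t)$ are denoted by $Q^S$ and $Q^I$, respectively. A \emph{rigid field} is a map $\xi(x)=V+\omega\times x$ with $V,\omega\in\R^3$.

The density $\rho$, the viscosity $\nu$, the conductivity $\sigma$ and the magnetic energy density $W(t,x,B)$ are carried along by the material. The velocity $u$, the magnetic induction $B$, the magnetic field $H$ and the electric field $E$ satisfy
\begin{align}
\curl H&=\sigma(E+u\times B)+J &&\text{in }Q\setminus Q^I,\label{m1}\\
\curl H&=0&&\text{in }Q^I,\\
\partial_tB+\curl E=0,\quad \dv B&=0,\quad H=\nabla_BW(t,x,B)&&\text{in }Q,\label{m3}\\
\dv u=0,\quad \partial_t\rho+u\cdot\nabla\rho&=0&&\text{in }Q,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)&=\dv\mathbb T+\rho g&&\text{in }Q\setminus Q^S,
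\end{align}
with given sources $g$ and $J$. Here
\[
\mathbb T=2\nu\D(u)+H\otimes B-p\,\mathrm{Id},\qquad \D(u)=\tfrac12\big(\nabla u+(\nabla u)^T\big),
\]
and the isotropic part of the Maxwell stress is included in $p$. In the absence of contact, the balances of linear and angular momentum of the bodies read
\begin{equation}\label{newton}
\frac{d}{dt}\int_{S_i(t)}\rho u\cdot\xi\,dx=\int_{\partial S_i(t)}\mathbb T\nn\cdot\xi\,dA+\int_{S_i(t)}\rho g\cdot\xi\,dx\qquad\text{for all rigid fields }\xi,
\end{equation}
where $\nn$ is the outer unit normal. With $[\cdot]$ denoting the jump, the boundary and interface conditions are
\begin{align}
u=0,\quad B\cdot\nn=0,\quad E\times\nn&=0&&\text{on }\partial\Omega,\\
[u]=0,\quad [B]\cdot\nn=0,\quad [H]\times\nn=0,\quad [E+u\times B]\times\nn&=0&&\text{on }\partial S(t).\label{m8}
\end{align}
The last condition is the jump relation of Faraday's law \eqref{m3} on a moving surface. It replaces the condition $[E]\times\nn=0$ written in \cite{BNSS,SS}, to which it reduces if $B$ is continuous. As in \cite{BNSS}, the electric field is eliminated in the weak formulation.

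The basic example is $W=|B|^2/(2\mu)$ with different constants $\mu^F$ in the fluid and $\mu^S$ in the solid. If $\mu^F=\mu^S$ and $I=S$, the Maxwell stress has no resultant on the bodies and we recover the model of \cite{BNSS}.

\subsection{Weak formulation and main result}\label{weak}

We write $H(\curl)$ for the space of $L^2(\Omega)$-fields with curl in $L^2(\Omega)$, and $H_0(\curl)$ for the closure of $\mathcal D(\Omega)$ in it. Moreover,
\[
V^1_0:=\{v\in H^1_0(\Omega):\dv v=0\},\qquad
L^2_\nn:=\Big\{B\in L^2(\Omega):\int_\Omega B\cdot\nabla q\,dx=0\ \ \forall q\in H^1(\Omega)\Big\}.
\]
We make the following assumptions, in which $\alpha\in(0,1)$ is a constant.
\begin{itemize}
\item[(H1)] $\Omega$ is a bounded Lipschitz domain. The sets $S_1,\dots,S_N\subset\overline\Omega$, $N\ge0$, are compact and connected, $|S_i\cap S_j|=0$ for $i\ne j$, and $S\neq\overline\Omega$. The sets $I_i\subset S_i$ are compact and may be empty.
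\item[(H2)] The functions $\rho_0,\nu_0,\sigma_0$ are measurable, $0\le\rho_0\le\alpha^{-1}$, $\int_{S_i}\rho_0\,dx>0$ for all $i$, and $\alpha\le\nu_0\le\alpha^{-1}$. Further, $\sigma_0=0$ in $I$ and $\alpha\le\sigma_0\le\alpha^{-1}$ in $\Omega\setminus I$.
\item[(H3)] $W_0:\Omega\times\R^3\to[0,\infty)$ is measurable in $y$ and $C^1$ in $B$, with $W_0(\cdot,0)\in L^1(\Omega)$. For a.e.\ $y$, the function $h_0:=\nabla_BW_0$ satisfies
\[
\big(h_0(y,B)-h_0(y,B')\big)\cdot(B-B')\ge\alpha|B-B'|^2,\qquad |h_0(y,B)-h_0(y,B')|\le\alpha^{-1}|B-B'|.
\]
For a.e.\ $y\notin S$, $W_0(y,\cdot)$ is a function of $|B|$.
\item[(H4)] $g,J\in L^2(Q)$, $u_0\in L^2(\Omega)$ and $B_0\in L^2_\nn$.
\end{itemize}
Assumption (H3) covers $B=\mu(y)H$ for any measurable $\mu$ between two positive constants. It also covers saturating laws $B=\mu_0(H+m(|H|)H/|H|)$ with $m$ nondecreasing, Lipschitz and $m(0)=0$. In the bodies it allows $B=\mu(y)H+B_r(y)$ with a bounded, uniformly positive definite symmetric matrix $\mu$ and a remanence $B_r\in L^2$.

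From $0\le W_0(y,B-\alpha h_0)\le W_0(y,B)-\frac\alpha2|h_0|^2$, where $h_0=h_0(y,B)$, and from (H3) we get
\begin{equation}\label{growth}
|h_0(y,B)|^2\le \tfrac2\alpha W_0(y,B),\quad |B|^2\le C\big(W_0(y,B)+W_0(y,0)\big),\quad W_0(y,B)\le C\big(|B|^2+W_0(y,0)\big).
\end{equation}
We set $r_0:=1/\sigma_0$ in $\Omega\setminus I$ and, as a convention, $r_0:=0$ in $I$.

Every $u\in L^2(0,T;V^1_0)$ has a \emph{label map} $\Psi\in C([0,T];L^2(\Omega))$, the unique bounded solution of
\[
\partial_t\Psi+(u\cdot\nabla)\Psi=0,\qquad\Psi(0,x)=x.
\]
Each $\Psi(t):\Omega\to\Omega$ preserves the Lebesgue measure, and $f_0\circ\Psi$ solves the transport equation with initial value $f_0$, see Lemma \ref{transport}. We call $X=(X_1,\dots,X_N)$ \emph{compatible} with $u$ if each $X_i:[0,T]\to SE(3)$ is Lipschitz, $X_i(0)=\id$, $S_i(t)\subset\overline\Omega$, and
\begin{equation}\label{compat}
\Psi(t)=X_i(t)^{-1},\qquad u(t)=\partial_tX_i(t)\circ X_i(t)^{-1}\qquad\text{a.e.\ in }S_i(t),
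\end{equation}
the first identity holding for all $t$ and the second for a.e.\ $t$. Comparing measures, we then see that $S_i(t)=\Psi(t)^{-1}(S_i)$ and $I(t)=\Psi(t)^{-1}(I)$ up to null sets. In particular $|S_i(t)\cap S_j(t)|=0$ for $i\ne j$. Let $R(t,x):=\nabla X_i(t)$ in $S_i(t)$ and $R(t,x):=\mathrm{Id}$ outside $S(t)$. The material functions at time $t$ are
\begin{equation}\label{coeff}
(\rho,\nu,r):=(\rho_0,\nu_0,r_0)\circ\Psi,\qquad W(t,x,B):=W_0\big(\Psi(t,x),R(t,x)^TB\big),\qquad h:=\nabla_BW.
\end{equation}
We usually omit the arguments $t,x$ of $W$ and $h$. The test function spaces are
\begin{align*}
\mathcal T&:=\{\phi\in\mathcal D([0,T)\times\Omega):\ \dv\phi=0,\ \D(\phi)=0\text{ near }Q^S\},\\
\mathcal Y&:=\{b\in\mathcal D([0,T)\times\R^3):\ \curl b=0\text{ near }Q^I\}.
\end{align*}
Functions in $\mathcal Y$ need not vanish on $\partial\Omega$, which encodes the condition $E\times\nn=0$.

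\begin{definition}\label{def}
A triple $\{X,u,B\}$ is a weak solution of \eqref{m1}--\eqref{m8} on $[0,T]$ if
\begin{itemize}
\item[(i)] $u\in L^2(0,T;V_0^1)$, $X$ is compatible with $u$, and $\sqrt\rho\,u\in L^\infty(0,T;L^2(\Omega))$;
\item[(ii)] $B\in L^\infty(0,T;L^2_\nn)$, $H:=h(B)\in L^2(0,T;H(\curl))$, and $\curl H=0$ a.e.\ in $Q^I$;
\item[(iii)] for all $\phi\in\mathcal T$ and $b\in\mathcal Y$,
\[
-\int_\Omega\rho_0u_0\cdot\phi(0)\,dx=\int_0^T\mathcal M(\phi)\,dt,\qquad
-\int_\Omega B_0\cdot b(0)\,dx=\int_0^T\mathcal I(b)\,dt,
\]
where
\begin{align}
\mathcal M(\phi)&:=\int_\Omega\rho u\cdot\partial_t\phi+\big(\rho u\otimes u-2\nu\D(u)-H\otimes B\big):\D(\phi)+\rho g\cdot\phi\,dx,\label{M}\\
\mathcal I(b)&:=\int_\Omega B\cdot\partial_tb+\big(u\times B-r\curl H+rJ\big)\cdot\curl b\,dx.\notag
\end{align}
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $T>0$ be arbitrary and assume (H1)--(H4). Then there is a weak solution on the whole interval $[0,T]$. For a.e.\ $t\in(0,T)$ it satisfies
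\begin{equation}\label{energy}
\E(t)+\int_0^t\!\!\int_\Omega2\nu|\D(u)|^2+r|\curl H|^2\,dxds\le\E_0+\int_0^t\!\!\int_\Omega\rho g\cdot u+rJ\cdot\curl H\,dxds,
\end{equation}
where $\E:=\int_\Omega\frac12\rho|u|^2+W(B)\,dx$ and $\E_0:=\int_\Omega\frac12\rho_0|u_0|^2+W_0(B_0)\,dx$. In this solution, bodies that touch each other move as one body from then on, and a body that touches $\partial\Omega$ stays at rest.
\end{theorem}

\begin{remark}
In the setting of \cite[Theorem 1.1]{BNSS} we take $N=1$, let $S_1=I_1$ be the closure of the body, and put $W_0=|B|^2/(2\mu)$. As $\partial\Omega$ is then of class $C^2$, (ii) gives $B\in L^2(0,T;H^1(\Omega))$, see \cite{ABDG}. Hence $-\int_\Omega H\otimes B:\D(\phi)=\frac1\mu\int_\Omega(\curl B\times B)\cdot\phi$. We obtain a weak solution in the sense of \cite{BNSS} on all of $[0,T]$, with the constants in the energy inequality as in \eqref{energy}. The condition $B_0\cdot\nn=0$ is not listed in \cite{BNSS}, but it is necessary there too: by the induction equation, $B_0$ agrees near $\partial\Omega$ with a weak limit of fields $B(t)\in L^2_\nn$.
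\end{remark}

The second result concerns the system in which the Lorentz force is the only magnetic force, so that insulating bodies feel none.

\begin{theorem}\label{variant}
Assume (H1)--(H4), and let $W_0(y,B)=|B|^2/(2\mu^F)$ for $y\notin S$, with a constant $\mu^F>0$. Replace the term $-H\otimes B:\D(\phi)$ in \eqref{M} by $(\curl H\times B)\cdot\phi$. Then the resulting problem has a weak solution on $[0,T']$ for some $T'>0$.
\end{theorem}

\section{Approximate system}\label{approx}

We first work on a short interval $[0,\tau]$ and write $Q_\tau:=(0,\tau)\times\Omega$. In order to restart the construction later, we replace $\sqrt{\rho_0}\,u_0$ by an arbitrary $z_0\in L^2(\Omega)$ and set
\begin{equation}\label{Estar}
\E_0:=\int_\Omega\tfrac12|z_0|^2+W_0(B_0)\,dx,\qquad
\E_*:=e^T\big(\E_0+\alpha^{-1}\|g\|_{L^2(Q)}^2+\alpha^{-1}\|J\|_{L^2(Q)}^2\big).
\end{equation}
The approximation has a single parameter $n\in\mathbb N$, which plays three roles:
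\begin{itemize}
\item the velocity lies in an $n$-dimensional space that moves with the bodies;
\item the insulators are given the resistivity $n$;
\item the density is raised by $1/n$.
\end{itemize}

\textbf{Clusters.} Let $K_1,\dots,K_M$ be those connected components of $(\R^3\setminus\Omega)\cup S$ which do not meet $\R^3\setminus\Omega$. Each is a union of bodies, and we call it a \emph{free cluster}. Let $K_0$ be the union of $\R^3\setminus\Omega$ and the remaining bodies. Then
\[
d:=\min\big(\{1\}\cup\{\dist(K_j,K_l):0\le j<l\le M\}\big)>0.
\]
Put
\[
\mathcal V(S):=\{\phi\in\mathcal D(\Omega):\ \dv\phi=0,\ \D(\phi)=0\text{ near }S\}.
\]
A field with vanishing symmetric gradient on a connected open set is rigid. Hence every $\phi\in\mathcal V(S)$ vanishes near $K_0$ and equals a single rigid field near each free cluster. Let $Z$ be the closure of $\mathcal V(S)$ in $H^3(\Omega)$. We choose an orthonormal basis $(e_k)\subset\mathcal V(S)$ of $Z$ and set $Z_n:=\operatorname{span}\{e_1,\dots,e_n\}$.

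For an affine map $\xi$ let $\|\xi\|:=\sup_\Omega|\xi|$. There is $C_*\ge1$ such that
\begin{equation}\label{inertia}
\|\xi\|^2\le C_*^2\int_{S_i}\rho_0|\xi|^2\,dx\qquad\text{for all rigid fields $\xi$ and all }i.
\end{equation}
Indeed, a rigid field vanishing on a set of positive measure is zero. We choose $C_*$ so that \eqref{inertia} even holds with the supremum over all points within distance $\operatorname{diam}\Omega$ of $S_i$. Then the same $C_*$ works after any rigid displacement of the bodies within $\overline\Omega$.

\medskip
\textbf{The moving basis.} For $j=1,\dots,M$ let $\zeta_j$ be smooth, equal to $1$ where $\dist(\cdot,K_j)\le d/4$, and supported in $\{\dist(\cdot,K_j)<d/2\}$. For rigid fields $\xi_j=V_j+\omega_j\times x$ define
\begin{equation}\label{ext}
w^\xi:=\frac12\sum_{j=1}^M\curl\big(\zeta_j\,(V_j\times x-|x|^2\omega_j)\big)\in\mathcal V(S).
\end{equation}
This field equals $\xi_j$ within distance $d/4$ of $K_j$. If $\|\xi_j\|\le d/8$, its time-one flow map therefore equals the isometry $\exp\xi_j$ within distance $d/8$ of $K_j$.

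The exponential map of $SE(3)$ is a diffeomorphism near $0$. Thus there is $c_0=c_0(\Omega)>0$ with the following property. To each $Y\in SE(3)^M$ with
\begin{equation}\label{chart}
\|Y_j-\id\|\le c_0d,\qquad j=1,\dots,M,
\end{equation}
the above construction assigns a volume preserving diffeomorphism $\Lambda_Y$ of $\R^3$ which equals $Y_j$ near $K_j$ and the identity near $K_0$. Both $\Lambda_Y(x)$ and $\Lambda_Y^{-1}(x)$ are smooth in $(Y,x)$, and $\Lambda_\id=\id$. The operator
\[
L_Y\phi:=(\nabla\Lambda_Y\,\phi)\circ\Lambda_Y^{-1}
\]
maps $\mathcal V(S)$ bijectively onto $\mathcal V(\Lambda_Y(S))$. The norms of $L_Y$ and $L_Y^{-1}$ on $H^k(\Omega)$, $0\le k\le3$, are bounded by a constant $C_L$ independent of $Y$.

We fix any $\tau$ with
\begin{equation}\label{tau}
0<\tau\le\min\{T,\theta d\},\qquad\theta:=\frac{c_0}{C_*\sqrt{2\E_*+2}},
\end{equation}
and consider the set
\[
\mathcal K_n:=\Big\{a\in C([0,\tau];Z_n):\ \int_S\rho_0|a(t)|^2dx\le2\E_*+2,\ \ \|a(t)\|_{L^2}^2\le nC_L^2(2\E_*+2)\ \ \forall t\Big\}.
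\]
It is a closed, bounded, convex neighbourhood of $0$. For $a\in\mathcal K_n$ let $\xi_j(t)$ be the rigid field which agrees with $a(t)$ near $K_j$. Let $Y_j(t)\in SE(3)$ solve
\begin{equation}\label{Y}
\partial_tY_j(t,y)=\nabla Y_j(t)\,\xi_j(t,y),\qquad Y_j(0)=\id.
\end{equation}
By \eqref{inertia},
\begin{equation}\label{Ylip}
\|\partial_tY_j\|=\|\xi_j\|\le C_*\sqrt{2\E_*+2},
\end{equation}
so \eqref{chart} holds on $[0,\tau]$. We may thus define the velocity
\[
v(t):=L_{Y(t)}a(t).
\]
It equals $\partial_tY_j\circ Y_j^{-1}$ near $Y_j(K_j)$ and vanishes near $K_0$. Its flow $\Phi(t)$ is therefore equal to $Y_j(t)$ near $K_j$, where $Y_0:=\id$. Setting $X_i:=Y_j$ for $S_i\subset K_j$, we obtain motions compatible with $v$, and $\Psi(t)=\Phi(t)^{-1}$. With the material functions \eqref{coeff} we put
\[
\tilde\rho:=\rho+\tfrac1n,\qquad\tilde r:=r+n\one_{Q^I},
\]
and denote their initial values by $\tilde\rho_0,\tilde r_0$. Note that $\tilde r\ge\alpha$.

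\medskip
\textbf{The equations.} We seek $a\in\mathcal K_n$ and $B$, with $B(t)\in L^2_\nn$ for all $t$ and $H=h(B)\in L^2(0,\tau;H(\curl))$, such that
\begin{equation}\label{aind}
\int_\Omega(B(t)-B_0)\cdot b\,dx=\int_0^t\!\!\int_\Omega\big(v\times B-\tilde r\curl H+rJ\big)\cdot\curl b\,dxds
\end{equation}
for all $t\in[0,\tau]$ and $b\in H(\curl)$. In addition, $\bar v=v$ has to solve
\begin{equation}\label{amom}
\begin{aligned}
\frac d{dt}\int_\Omega\tilde\rho\bar v\cdot L_Ye\,dx&=\int_\Omega\tilde\rho\bar v\cdot(\partial_t+v\cdot\nabla)L_Ye-\big(2\nu\D(\bar v)+H\otimes B\big):\D(L_Ye)+\tilde\rho g\cdot L_Ye\,dx,\\
\int_\Omega\tilde\rho_0\bar v(0)\cdot e\,dx&=\int_\Omega\sqrt{\rho_0}\,z_0\cdot e\,dx
\end{aligned}
\end{equation}
for all $e\in Z_n$.

\section{Existence of the approximate solution}\label{exist}

\begin{proposition}\label{propn}
For every $n$ the approximate system has a solution. For all $t\in[0,\tau]$ it satisfies
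\begin{equation}\label{aen}
\begin{aligned}
\int_\Omega\big(\tfrac12\tilde\rho|v|^2+W(B)\big)(t)\,dx&+\int_0^t\!\!\int_\Omega2\nu|\D(v)|^2+\tilde r|\curl H|^2\,dxds\\
&\le\E_0+\int_0^t\!\!\int_\Omega\tilde\rho g\cdot v+rJ\cdot\curl H\,dxds,
\end{aligned}
\end{equation}
and the left-hand side is at most $2\E_*$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $n$, but not on $a\in\mathcal K_n$.

\medskip
\textbf{Step 1: The induction equation in Lagrangian coordinates.} Fix $a\in\mathcal K_n$ and let $F:=\nabla\Phi$. Then $\det F=1$, and $F$, $F^{-1}$, $\partial_tF$ are bounded. Let $U(t,y):=F(t,y)$ for $y\notin S$ and $U(t,y):=\mathrm{Id}$ for $y\in S$. We define
\begin{gather*}
\hat W(t,y,\beta):=W(t,\Phi(t,y),F\beta)=W_0(y,U\beta),\qquad\hat h:=\nabla_\beta\hat W=U^Th_0(y,U\beta),\\
\Sigma:=\tilde r_0^{-1}F^{-1}F^{-T},\qquad\hat J:=\one_{\Omega\setminus I}\,F^{-1}(J\circ\Phi).
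\end{gather*}
The map $\hat h$ is uniformly Lipschitz and strongly monotone in $\beta$. The matrix $\Sigma$ is symmetric and uniformly positive definite, and $\Sigma$, $\partial_t\Sigma$ are bounded. In the class
\[
\mathcal A:=\{A\in H^1(0,\tau;L^2(\Omega))\cap L^\infty(0,\tau;H_0(\curl)):\ A(0)=0\}
\]
we solve
\begin{equation}\label{pot}
\Sigma\,\partial_tA+\curl\hat h(\hat B)=\hat J,\qquad\hat B:=B_0+\curl A.
\end{equation}
For $\kappa>0$ and $G\in L^2(0,\tau;H_0(\curl))$ let
\[
\mathfrak a(A;G):=\int_0^\tau e^{-\kappa t}\int_\Omega(\Sigma\partial_tA-\hat J)\cdot G+\hat h(B_0+\curl A)\cdot\curl G\,dxdt,
\]
so that \eqref{pot} means $\mathfrak a(A;\cdot)=0$. For $G\in\mathcal A$, integration by parts in time gives
\[
\int_0^\tau e^{-\kappa t}\int_\Omega\Sigma\partial_tG\cdot G\,dxdt\ge\frac12\int_0^\tau e^{-\kappa t}\int_\Omega(\kappa\Sigma-\partial_t\Sigma)G\cdot G\,dxdt.
\]
Hence we can fix $\kappa$ and $c>0$ such that
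\begin{equation}\label{mono}
\mathfrak a(A;A-A')-\mathfrak a(A';A-A')\ge c\|A-A'\|^2_{L^2(0,\tau;H(\curl))}\qquad\text{for all }A,A'\in\mathcal A.
\end{equation}
In particular, \eqref{pot} has at most one solution.

For existence, take increasing finite-dimensional spaces $\mathcal G_m\subset H_0(\curl)$ with dense union. The Galerkin equations for $A_m(t)\in\mathcal G_m$, $A_m(0)=0$, form a globally Lipschitz system of ordinary differential equations. Testing them with $\partial_tA_m$ yields, for $\hat B_m:=B_0+\curl A_m$,
\begin{equation}\label{gal}
\int_\Omega\hat W(\hat B_m)(t)\,dx+\int_0^t\!\!\int_\Omega(\Sigma\partial_tA_m-\hat J)\cdot\partial_tA_m\,dxds
=\int_\Omega W_0(B_0)\,dx+\int_0^t\!\!\int_\Omega(\partial_t\hat W)(\hat B_m)\,dxds.
\end{equation}
Here $(\partial_t\hat W)(\beta)=h_0(y,U\beta)\cdot(\partial_tU)\beta$, which by \eqref{growth} is bounded in modulus by $C(\hat W(\beta)+W_0(y,0))$. Gronwall's lemma shows that $A_m$ is bounded in $\mathcal A$. Let $A$ be the weak-$*$ limit of a subsequence.

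Choose $A_m'\in L^2(0,\tau;\mathcal G_m)$ with $A'_m\to A$ in $L^2(0,\tau;H(\curl))$. Then
\[
\mathfrak a(A_m;A_m-A)=\mathfrak a(A_m;A'_m-A)\to0,\qquad\mathfrak a(A;A_m-A)\to0.
\]
By \eqref{mono}, $\hat B_m\to\hat B$ in $L^2(Q_\tau)$, and so $A$ solves \eqref{pot}. Moreover, $\hat B_m(t)\wto\hat B(t)$ in $L^2(\Omega)$ for every $t$. The right-hand side of \eqref{gal} converges and its left-hand side is weakly lower semicontinuous. Therefore \eqref{gal} holds for $A$, with ``$\le$'', for every $t$.

\medskip
\textbf{Step 2: Return to Eulerian coordinates.} Define $B$ by $B\circ\Phi=F\hat B$ and put $H:=h(B)$. Then $\hat h(\hat B)=F^T(H\circ\Phi)$. For a vector field $b$ let $\hat b:=F^T(b\circ\Phi)$. As $\det F=1$,
\begin{equation}\label{piola}
\int_\Omega B\cdot b\,dx=\int_\Omega\hat B\cdot\hat b\,dy,\qquad\curl\hat b=F^{-1}\big((\curl b)\circ\Phi\big).
\end{equation}
For $b=\nabla q$ we have $\hat b=\nabla(q\circ\Phi)$, whence $B(t)\in L^2_\nn$. By \eqref{pot} and \eqref{piola}, $H\in L^2(0,\tau;H(\curl))$ and
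\begin{equation}\label{ohm}
\partial_tA=-F^T\big((\tilde r\curl H-rJ)\circ\Phi\big).
\end{equation}

For time-independent $b\in C^\infty(\overline\Omega)$ one computes
\[
\partial_t\hat b=F^T\big((\nabla(v\cdot b)-v\times\curl b)\circ\Phi\big).
\]
Since $\int_\Omega\hat B\cdot\hat b=\int_\Omega B_0\cdot\hat b+A\cdot\curl\hat b$, it follows that
\[
\frac d{dt}\int_\Omega B\cdot b\,dx=\int_\Omega\hat B\cdot\partial_t\hat b+\partial_tA\cdot\curl\hat b\,dy=\int_\Omega(v\times B-\tilde r\curl H+rJ)\cdot\curl b\,dx.
\]
This proves \eqref{aind}, because $C^\infty(\overline\Omega)$ is dense in $H(\curl)$.

Outside $S$ we have $(\partial_t\hat W)(\hat B)=(H\cdot(\nabla v)B)\circ\Phi$, and there $H$ is parallel to $B$ by (H3). In $S$ both $\partial_t\hat W$ and $\D(v)\circ\Phi$ vanish. Hence
\[
(\partial_t\hat W)(\hat B)=\big(H\otimes B:\D(v)\big)\circ\Phi\qquad\text{a.e.\ in }Q_\tau.
\]
With \eqref{pot} and \eqref{ohm}, the inequality from Step 1 becomes
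\begin{equation}\label{magen}
\int_\Omega W(B)(t)\,dx+\int_0^t\!\!\int_\Omega(\tilde r\curl H-rJ)\cdot\curl H\,dxds\le\int_\Omega W_0(B_0)\,dx+\int_0^t\!\!\int_\Omega H\otimes B:\D(v)\,dxds.
\end{equation}

\medskip
\textbf{Step 3: The fixed point map.} For given $a\in\mathcal K_n$ and the above $B,H$, we solve \eqref{amom} for $\bar v=L_Y\bar a$ with $\bar a(t)\in Z_n$. This is a linear system
\[
(\mathbf M\bar a)'=\mathbf N\bar a+\mathbf f,\qquad\mathbf M_{kl}=\int_\Omega\tilde\rho_0\,(L_Ye_k\cdot L_Ye_l)\circ\Phi\,dy.
\]
The matrices $\mathbf M,\mathbf M^{-1},\mathbf M',\mathbf N$ are bounded. By the bounds of Step 1, $\mathbf f$ is bounded in $L^2(0,\tau)$. So there is a unique solution $\mathcal F(a):=\bar a$, and $\mathcal F(\mathcal K_n)$ is bounded in $H^1(0,\tau;Z_n)$. In particular it is relatively compact in $C([0,\tau];Z_n)$.

To see that $\mathcal F$ is continuous, let $a_k\to a$ in $\mathcal K_n$ and mark the associated objects by $k$. The solutions of \eqref{Y} converge in $C^1$, so $v_k\to v$ in $C([0,\tau];C^2(\overline\Omega))$. Hence $\Phi_k$, $\Psi_k$, $F_k$ converge uniformly, and $\hat J_k\to\hat J$ in $L^2(Q_\tau)$ by Lemma \ref{comp}. Applying \eqref{mono} to $\mathfrak a_k$ gives
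\[
c\|A_k-A\|_{L^2(0,\tau;H(\curl))}^2\le(\mathfrak a-\mathfrak a_k)(A;A_k-A)\le o(1)\,\|A_k-A\|_{L^2(0,\tau;H(\curl))}.
\]
Using Lemma \ref{comp} again, we obtain
\begin{equation}\label{contdep}
B_k\to B,\qquad H_k\to H,\qquad\curl H_k\wto\curl H\qquad\text{in }L^2(Q_\tau).
\end{equation}
Thus $\mathbf M$ converges uniformly, and $\mathbf N$, $\mathbf f$ converge in $L^1(0,\tau)$. Compactness and uniqueness for the linear system yield $\mathcal F(a_k)\to\mathcal F(a)$.

\medskip
\textbf{Step 4: A priori estimate.} By the Leray--Schauder theorem, $\mathcal F$ has a fixed point provided that no $a\in\partial\mathcal K_n$ satisfies $a=\lambda\mathcal F(a)$ with $\lambda\in(0,1]$. Let $a\in\mathcal K_n$ satisfy this relation, so that $v=\lambda\bar v$.

As $\tilde\rho$ is transported by $v$, equation \eqref{amom} says that for a.e.\ $t$ and all $\phi\in L_{Y(t)}Z_n$,
\[
\int_\Omega\tilde\rho\,(\partial_t+v\cdot\nabla)\bar v\cdot\phi+\big(2\nu\D(\bar v)+H\otimes B\big):\D(\phi)\,dx=\int_\Omega\tilde\rho g\cdot\phi\,dx.
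\]
The initial condition gives $\int_\Omega\tilde\rho_0|\bar v(0)|^2\le\int_\Omega|z_0|^2$. We choose $\phi=\lambda\bar v=v$, integrate in time and add \eqref{magen}. The terms with $H\otimes B$ cancel. For $\E_\lambda:=\int_\Omega\frac\lambda2\tilde\rho|\bar v|^2+W(B)\,dx$ we find
\begin{equation}\label{lam}
\E_\lambda(t)+\int_0^t\!\!\int_\Omega2\lambda\nu|\D(\bar v)|^2+\tilde r|\curl H|^2\,dxds\le\E_0+\int_0^t\!\!\int_\Omega\lambda\tilde\rho g\cdot\bar v+rJ\cdot\curl H\,dxds.
\end{equation}
The last integrand is at most $\frac\lambda2\tilde\rho|\bar v|^2+\frac12\tilde r|\curl H|^2+\alpha^{-1}(|g|^2+|J|^2)$. By Gronwall's lemma,
\begin{equation}\label{gron}
\E_\lambda(t)+\int_0^t\!\!\int_\Omega2\lambda\nu|\D(\bar v)|^2+\tfrac12\tilde r|\curl H|^2\,dxds\le\E_*.
\end{equation}
Hence $\int_\Omega\tilde\rho|v|^2\le2\E_*$ for all $t$. Since $|v\circ\Phi|=|a|$ on $S$, this implies $\int_S\rho_0|a|^2\le2\E_*$. Since $\tilde\rho\ge1/n$, it also implies $\|a\|_{L^2}^2\le2nC_L^2\E_*$. So $a$ is an interior point of $\mathcal K_n$, and a fixed point exists. The asserted estimates follow from \eqref{lam} and \eqref{gron} with $\lambda=1$.
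\end{proof}

\section{Limit passage with respect to \texorpdfstring{$n\to\infty$}{n}}\label{limit}

We mark the solution from Proposition \ref{propn} by the index $n$ and call its velocity $u_n=L_{Y_n}a_n$. Constants are now independent of $n$, and we pass to subsequences without relabeling. The sets $Q^S$, $Q^I$ refer to the interval $[0,\tau]$.

\subsection{Uniform bounds and transported quantities}

By Proposition \ref{propn}, \eqref{growth} and Korn's inequality, the functions $\sqrt{\tilde\rho_n}\,u_n$, $B_n$, $H_n$ are bounded in $L^2(\Omega)$ uniformly in $t$, and
\begin{equation}\label{bounds}
\|u_n\|_{L^2(0,\tau;H^1)}+\|\curl H_n\|_{L^2(Q_\tau)}+\sqrt n\,\|\curl H_n\|_{L^2(Q^I_n)}\le C.
\end{equation}
By \eqref{Ylip}, $Y_n\to Y$ uniformly and weakly-$*$ in $W^{1,\infty}(0,\tau)$. The same then holds for $X_n\to X$. Let $\overline{\mathcal V}$ be the closure of $\mathcal V(S)$ in $H^1(\Omega)$. We may assume
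\begin{gather*}
a_n\wto a\ \text{ in }L^2(0,\tau;\overline{\mathcal V}),\qquad u_n\wto u=L_Ya\ \text{ in }L^2(0,\tau;V_0^1),\\
B_n\overset*\wto B\ \text{ in }L^\infty(0,\tau;L^2_\nn),\qquad H_n\wto H\ \text{ in }L^2(0,\tau;H(\curl)),\\
(\sqrt{\tilde\rho_n}\,u_n)(\tau)\wto z_1\ \text{ in }L^2(\Omega),\qquad B_n(\tau)\wto B_1\ \text{ in }L^2_\nn.
\end{gather*}

By Lemma \ref{transport}, $\Psi_n$ converges in $C([0,\tau];L^2(\Omega))$ to the label map $\Psi$ of $u$. As $SE(3)$ acts continuously on $L^1(\R^3)$, the characteristic functions of $S_{i,n}(t)$ and $I_n(t)$ converge in $L^1$, uniformly in $t$. We can therefore pass to the limit in the identities
\[
\Psi_n(t)=X_{i,n}(t)^{-1}\ \text{ in }S_{i,n}(t),\qquad\partial_tX_{i,n}=\nabla X_{i,n}\,a_n\ \text{ in }(0,\tau)\times S_i.
\]
Since $u\circ X_i=\nabla X_i\,a$ on $S_i$, this gives \eqref{compat}. Moreover, $R_n(t)\to R(t)$ in $L^2(\Omega)$ for every $t$.

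By Lemma \ref{comp}, the bounded functions $\tilde\rho_n,\nu_n,r_n$ converge to $\rho,\nu,r$ in $L^2(\Omega)$ for every $t$, and thus, for a subsequence, a.e.\ in $Q_\tau$. The same lemma and dominated convergence in time give
\begin{equation}\label{hconv}
h_n(B)\to h(B)\quad\text{in }L^2(Q_\tau).
\end{equation}
Finally, \eqref{bounds} and $|Q^I\setminus Q_n^I|\to0$ imply
\begin{equation}\label{ins}
\|\curl H_n\|_{L^1(Q^I)}\to0,\qquad\text{and hence}\quad\curl H=0\ \text{ a.e.\ in }Q^I.
\end{equation}

\subsection{Induction equation}

We claim that
\begin{equation}\label{strongB}
B_n\to B,\qquad H_n\to H=h(B)\qquad\text{in }L^2(Q_\tau).
\end{equation}
For bounded $\psi\ge0$, strong monotonicity and \eqref{hconv} give
\begin{equation}\label{minty}
\alpha\int_{Q_\tau}\psi|B_n-B|^2\le\int_{Q_\tau}\psi\,(H_n-h_n(B))\cdot(B_n-B)=\int_{Q_\tau}\psi\,(H_n-H)\cdot(B_n-B)+o(1).
\end{equation}
Also, $|H_n-h_n(B)|\le\alpha^{-1}|B_n-B|$. So on any set on which $B_n$ converges strongly, $H_n$ converges strongly and $H=h(B)$.

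\medskip
\emph{The conducting region.} Let $O$ be a ball with $[t_1,t_2]\times\overline O\subset Q_\tau\setminus Q^I$. For large $n$ this cylinder does not meet $Q_n^I$, so $\tilde r_n\le\alpha^{-1}$ on it. By \eqref{aind}, $\int_OB_n\cdot b\,dx$ is bounded in $H^1(t_1,t_2)$ for each $b\in\mathcal D(O)$. The Arzel\`a--Ascoli theorem and the compact embedding $L^2(O)\subset H^1(O)^*$ yield
\[
B_n\to B\quad\text{in }L^2(t_1,t_2;H^1(O)^*).
\]
For $0\le\psi\in\mathcal D(O)$ we use the orthogonal decomposition
\[
\psi(H_n-H)=\nabla p_n+G_n,\qquad p_n(t)\in H_0^1(O),\quad\dv G_n=0.
\]
The field $G_n$ has vanishing tangential trace, and $G_n$ and $\curl G_n$ are bounded in $L^2((t_1,t_2)\times O)$. By Lemma \ref{maxwell}(a), $G_n$ is bounded in $L^2(t_1,t_2;H^1(O))$. As $\dv(B_n-B)=0$,
\[
\int_{t_1}^{t_2}\!\!\int_O\psi(H_n-H)\cdot(B_n-B)\,dxdt=\int_{t_1}^{t_2}\!\!\int_OG_n\cdot(B_n-B)\,dxdt\to0.
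\]
By \eqref{minty}, $B_n$ and $H_n$ converge strongly in $L^2$ on all compact subsets of the open set $Q_\tau\setminus Q^I$.

\medskip
\emph{The whole container.} Given $\delta>0$, choose $\psi\in\mathcal D(Q_\tau\setminus Q^I)$ with $0\le\psi\le1$ and $|\{\psi\ne1\}\cap(Q_\tau\setminus Q^I)|<\delta$. We write
\[
\curl(H_n-H)=\curl\big(\psi(H_n-H)\big)-\nabla\psi\times(H_n-H)+(1-\psi)\curl(H_n-H).
\]
The first two terms tend to $0$ in $L^2(0,\tau;H^{-1}(\Omega))$. By \eqref{ins} and \eqref{bounds}, the $L^1(Q_\tau)$-norm of the third is at most $o(1)+C\sqrt\delta$. Since $L^1(\Omega)\subset H^{-2}(\Omega)$ and $\delta$ is arbitrary,
\begin{equation}\label{curlconv}
\curl(H_n-H)\to0\quad\text{in }L^1(0,\tau;H^{-2}(\Omega)).
\end{equation}

By \eqref{aind}, $B_n(t)-B_0$ is orthogonal to all curl-free fields in $L^2(\Omega)$. Hence so is $B_n(t)-B(t)$ for a.e.\ $t$. Lemma \ref{maxwell}(b) and the bound for $B_n-B$ in $L^\infty(0,\tau;L^2(\Omega))$ give, for each $\varepsilon>0$,
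\[
\Big|\int_{Q_\tau}(H_n-H)\cdot(B_n-B)\Big|\le C\int_0^\tau\varepsilon\|\curl(H_n-H)\|_{L^2}+C_\varepsilon\|\curl(H_n-H)\|_{H^{-2}}\,dt.
\]
By \eqref{bounds} and \eqref{curlconv}, the left-hand side tends to $0$. Now \eqref{minty} with $\psi=1$ proves \eqref{strongB}.

\medskip
Let $b\in\mathcal D([0,\tau]\times\R^3)$ be curl-free near the compact set $Q^I$. For large $n$ it is curl-free on $Q_n^I$, so $\tilde r_n\curl b=r_n\curl b$. By the product rule, \eqref{aind} extends to such time-dependent test functions. Letting $n\to\infty$, we obtain
\begin{equation}\label{segind}
\int_\Omega B_1\cdot b(\tau)\,dx-\int_\Omega B_0\cdot b(0)\,dx=\int_0^\tau\mathcal I(b)\,dt.
\end{equation}

\subsection{Momentum equation}\label{secmom}

Fix $k$. Let $f_1,\dots,f_k$ be an $L^2$-orthonormal basis of $Z_k$ and $P_k$ the $L^2$-orthogonal projection onto $Z_k$. We have $P_kw\to w$ in $L^2(\Omega)$ for $w\in\overline{\mathcal V}$, and the unit ball of $\overline{\mathcal V}$ is compact in $L^2(\Omega)$. Hence there are $\varepsilon_k\to0$ with
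\begin{equation}\label{fried}
\|w-P_kw\|_{L^2}\le\varepsilon_k\|w\|_{H^1}\qquad\text{for all }w\in\overline{\mathcal V}.
\end{equation}

For $n\ge k$, the functions $m_{n,l}:=\int_\Omega\tilde\rho_nu_n\cdot L_{Y_n}f_l\,dx$ are bounded in $H^1(0,\tau)$ by \eqref{amom}, \eqref{Ylip} and the uniform bounds. So they converge strongly in $L^2(0,\tau)$. Their limits are $\int_\Omega\rho u\cdot L_Yf_l\,dx$, since $\tilde\rho_nu_n\wto\rho u$ in $L^2(Q_\tau)$. Consequently,
\[
\int_{Q_\tau}\tilde\rho_nu_n\cdot L_{Y_n}P_ka_n=\sum_{l=1}^k\int_0^\tau m_{n,l}\,(a_n,f_l)_{L^2}\,dt\ \to\ \int_{Q_\tau}\rho u\cdot L_YP_ka.
\]
By \eqref{fried}, omitting $P_k$ changes the first and the last integral by at most $C\varepsilon_k$. Thus $\int_{Q_\tau}\tilde\rho_n|u_n|^2\to\int_{Q_\tau}\rho|u|^2$. Together with weak convergence, this gives
\begin{equation}\label{strongu}
\sqrt{\tilde\rho_n}\,u_n\to\sqrt\rho\,u\quad\text{in }L^2(Q_\tau).
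\end{equation}

Let $\hat\phi\in H^1(0,\tau;Z_k)$. By the product rule, $\phi_n:=L_{Y_n}\hat\phi$ is admissible in \eqref{amom} for $n\ge k$. It converges to $\phi:=L_Y\hat\phi$ in $C([0,\tau];C^1(\overline\Omega))$, and $\partial_t\phi_n\wto\partial_t\phi$ in $L^2(Q_\tau)$. From \eqref{strongB} and \eqref{strongu} we infer
\begin{equation}\label{segmom}
\int_\Omega\sqrt{\rho(\tau)}\,z_1\cdot\phi(\tau)\,dx-\int_\Omega\sqrt{\rho_0}\,z_0\cdot\phi(0)\,dx=\int_0^\tau\mathcal M(\phi)\,dt.
\end{equation}

The union of the spaces $H^1(0,\tau;Z_k)$ is dense in $H^1(0,\tau;Z)$. The map $\hat\phi\mapsto L_Y\hat\phi$ is continuous from the latter space into $C([0,\tau];C^1(\overline\Omega))\cap H^1(0,\tau;L^2(\Omega))$. Hence \eqref{segmom} holds for all $\hat\phi\in H^1(0,\tau;Z)$.

Now let $\phi\in\mathcal D([0,\tau]\times\Omega)$ be divergence-free with $\D(\phi)=0$ near $Q^S$. Then $\hat\phi:=L_Y^{-1}\phi$ takes values in $\mathcal V(S)$ and is Lipschitz in time with values in $H^3(\Omega)$. So \eqref{segmom} holds for every such $\phi$.

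\subsection{Energy inequality}

In \eqref{aen} we estimate $\tilde r_n\ge r_n$. The right-hand side converges. The dissipation is lower semicontinuous, because $\sqrt{\nu_n}\,\D(u_n)$ and $\sqrt{r_n}\curl H_n$ converge weakly in $L^2(Q_\tau)$ to $\sqrt\nu\,\D(u)$ and $\sqrt r\curl H$. By \eqref{strongB}, \eqref{strongu} and Lemma \ref{comp}(c), we obtain \eqref{energy} for a.e.\ $t\in(0,\tau)$. By the same lemma, \eqref{energy} also holds at $t=\tau$ if we set
\begin{equation}\label{enden}
\E(\tau):=\int_\Omega\tfrac12|z_1|^2+W(\tau,x,B_1)\,dx.
\end{equation}

We say that $\{X,u,B\}$ is a \emph{segment} on $[0,\tau]$, leading from the state $(z_0,B_0)$ to the state $(z_1,B_1)\in L^2(\Omega)\times L^2_\nn$, if
\begin{itemize}
\item conditions (i) and (ii) of Definition \ref{def} hold on $[0,\tau]$;
\item \eqref{segind} and \eqref{segmom} hold for all test functions defined as in $\mathcal Y$ and $\mathcal T$, but on the closed interval $[0,\tau]$;
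\item \eqref{energy} holds, with $\E_0$ from \eqref{Estar}, for a.e.\ $t$ and, in the sense of \eqref{enden}, for $t=\tau$.
\end{itemize}
The outcome of this section is the following.

\begin{proposition}\label{local}
Assume (H1)--(H3), $g,J\in L^2(Q)$ and $(z_0,B_0)\in L^2(\Omega)\times L^2_\nn$. For every $\tau$ as in \eqref{tau} there is a segment on $[0,\tau]$ starting from $(z_0,B_0)$. Along it, each free cluster moves rigidly, the bodies in $K_0$ are at rest, and no new contact occurs.
\end{proposition}

The last assertion holds because the sets $K_j$ are moved by the homeomorphism $\Lambda_{Y(t)}$.

\section{Continuation in time}\label{cont}

\subsection{Joining segments}\label{join}

Consider a segment on $[0,t_1]$ ending in $(z_1,B_1)$. By the remarks after \eqref{compat}, the displaced bodies and the material functions at time $t_1$ again satisfy (H1)--(H3), with the same $\alpha$ and $C_*$. Suppose we have a segment on $[t_1,t_2]$ for these data, starting from $(z_1,B_1)$, with motions $X'$ and label map $\Psi'$.

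We join the two velocities and the two magnetic inductions, and put $X_i(t):=X_i'(t)\circ X_i(t_1)$ for $t\ge t_1$. By Lemma \ref{transport}, the label map of the joined velocity is $\Psi(t)=\Psi(t_1)\circ\Psi'(t)$ for $t\ge t_1$. Hence $X$ is compatible with it, and \eqref{coeff} reproduces the material functions of the second segment. When we add the integral identities and the energy inequalities, the terms at $t_1$ cancel. The result is a segment on $[0,t_2]$.

For any segment starting from $(z_0,B_0)$ at time $0$, the argument leading to \eqref{gron} gives
\begin{equation}\label{global}
\E(t)+\int_0^t\!\!\int_\Omega2\nu|\D(u)|^2+\tfrac12r|\curl H|^2\,dxds\le\E_*
\end{equation}
for a.e.\ $t$ and at the final time.

Next, suppose that infinitely many segments have been joined, with final times $t_k\uparrow t_*\le T$ and final states $(z_k,B_k)$. We show that they form a segment on $[0,t_*]$. By \eqref{global}, the functions $u$, $B$, $H$ have the required integrability on $(0,t_*)$. By \eqref{global} and \eqref{inertia}, the $X_i$ are Lipschitz on $[0,t_*)$, so they extend to $t_*$. By Lemma \ref{transport}, $\Psi\in C([0,t_*];L^2(\Omega))$. Thus compatibility persists at $t_*$, and $R(t_k)\to R(t_*)$ in $L^2(\Omega)$.

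By \eqref{global} and \eqref{growth}, a subsequence of $(z_k,B_k)$ converges weakly to some $(z_*,B_*)\in L^2(\Omega)\times L^2_\nn$. Lemma \ref{comp} allows us to let $k\to\infty$ in \eqref{segind}, in \eqref{segmom} and in the energy inequality at the final time, all written on $[0,t_k]$. We obtain a segment on $[0,t_*]$ ending in $(z_*,B_*)$.

\subsection{Proof of the main result}

We start from $z_0:=\sqrt{\rho_0}\,u_0$ and $B_0$. Let $M(t)$ and $d(t)$ be the quantities $M$ and $d$ of the configuration at time $t$. By \eqref{global}, the energy of every state that we reach is at most $\E_*$. Hence there is one number $\theta_*>0$ such that, from any such state at a time $t<T$, Proposition \ref{local} provides a segment of length $\min\{T-t,\theta_*d(t)\}$.

We apply this repeatedly. Either we reach $T$ after finitely many steps, or we obtain times $t_k\uparrow t_*\le T$ with $d(t_k)\to0$. In the second case Section \ref{join} yields a segment on $[0,t_*]$. The clusters are the same on all of $[0,t_*)$ and move continuously. So at time $t_*$ a free cluster touches another one or $K_0$, and $M(t_*)<M(0)$.

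If $t_*<T$, we begin again at $t_*$. The second case can occur at most $N$ times, since it lowers $M$ and since $d=1$ when $M=0$. Thus we arrive at a segment on $[0,T]$. Test functions in $\mathcal T$ and $\mathcal Y$ vanish at $T$, so this segment is a weak solution satisfying \eqref{energy}. The behaviour after contact is that of Proposition \ref{local}. This proves Theorem \ref{main}. \hfill$\Box$

\subsection{Proof of Theorem \ref{variant}}

We replace $-H\otimes B:\D(L_Ye)$ in \eqref{amom} by $(\curl H\times B)\cdot L_Ye$. Steps 1 and 2 in the proof of Proposition \ref{propn} are unchanged. In Step 3, $\mathbf f$ is still bounded in $L^2(0,\tau)$, and by \eqref{contdep} it converges weakly in this space. This suffices for the continuity of $\mathcal F$.

In Step 4, the right-hand side of \eqref{lam} acquires the term $\int_0^t\mathcal R(v)\,ds$, where
\[
\mathcal R(w):=\int_\Omega(\curl H\times B)\cdot w+H\otimes B:\D(w)\,dx.
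\]
Let $w(t):=L_{Y(t)}w^{\xi(t)}$, with $w^\xi$ from \eqref{ext} and $\xi$ from \eqref{Y}. By \eqref{Ylip}, $\|w\|_{W^{1,\infty}(\Omega)}$ is bounded independently of $n$, $a$ and $\tau$. The field $v-w$ is divergence-free and compactly supported in $\Omega\setminus S(t)$. In this set $H=B/\mu^F$ has zero divergence and square integrable curl. Hence $H\in H^1_{\rm loc}$ there, and
\[
\curl H\times B=\dv(H\otimes B)-\tfrac12\nabla(H\cdot B).
\]
It follows that $\mathcal R(v-w)=0$. By \eqref{growth} and $\tilde r\ge\alpha$,
\[
|\mathcal R(v)|=|\mathcal R(w)|\le C\|B\|_{L^2}\big(\|\curl H\|_{L^2}+\|H\|_{L^2}\big)\le\frac14\int_\Omega\tilde r|\curl H|^2\,dx+C'(1+\E_\lambda),
\]
with $C'$ independent of $n$, $a$, $\lambda$ and $\tau$.

Gronwall's lemma now gives \eqref{gron} with $\frac14\tilde r$ in place of $\frac12\tilde r$ and with the bound $e^{C'\tau}(\E_*+C'\tau e^T)$. We choose $\tau=T'$ so small that this bound is less than $\E_*+1$. Then $a$ is again an interior point of $\mathcal K_n$. So the approximate solutions exist on $[0,T']$ and obey uniform bounds as before.

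The proof of \eqref{strongB} does not use the momentum equation. By \eqref{bounds} and \eqref{strongB}, $\curl H_n\times B_n$ is bounded in $L^2(0,T';L^1(\Omega))$ and converges weakly in $L^1(Q_{T'})$ to $\curl H\times B$. Section \ref{secmom} therefore applies with the modified force. \hfill$\Box$

\section{Appendix}\label{app}

The first lemma gives the continuity of the material functions with respect to the labels.

\begin{lemma}\label{comp}
Let $\Psi_k,\Psi:\Omega\to\Omega$ be measure preserving and $R_k,R:\Omega\to SO(3)$ measurable, with $\Psi_k\to\Psi$ and $R_k\to R$ in $L^2(\Omega)$. Define $W_k,h_k,W,h$ as in \eqref{coeff}. Then:
\begin{itemize}
\item[(a)] $f\circ\Psi_k\to f\circ\Psi$ in $L^p(\Omega)$ for all $f\in L^p(\Omega)$, $1\le p<\infty$;
\item[(b)] $W_k(G)\to W(G)$ in $L^1(\Omega)$ and $h_k(G)\to h(G)$ in $L^2(\Omega)$ for all $G\in L^2(\Omega)$;
\item[(c)] if $G_k\wto G$ in $L^2(\Omega)$, then $\int_\Omega W(G)\,dx\le\liminf\int_\Omega W_k(G_k)\,dx$.
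\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for $f\in C(\overline\Omega)$. It extends by density, since composition with a measure preserving map is an isometry of $L^p(\Omega)$.

By (H3) and \eqref{growth}, the maps $G\mapsto W_0(\Psi_k,G)\in L^1(\Omega)$ and $G\mapsto h_0(\Psi_k,G)\in L^2(\Omega)$ are Lipschitz on bounded subsets of $L^2(\Omega)$, uniformly in $k$. By (a) they converge at every simple function $G$, and hence along every strongly convergent sequence. Multiplication by $R_k$ or $R_k^T$ converges strongly as an operator on $L^2(\Omega)$. This proves (b).

Part (c) follows from (b) and the convexity inequality $W_k(G_k)\ge W_k(G)+h_k(G)\cdot(G_k-G)$.
\end{proof}

Parts (a) and (b) of the next lemma belong to the theory of DiPerna and Lions \cite{DL}, see also \cite[Theorem 2.4]{L}. They apply after extending all functions by zero to a ball containing $\overline\Omega$.

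\begin{lemma}\label{transport}
Let $u\in L^2(0,T;V_0^1)$ and $f_0\in L^\infty(\Omega)$.
\begin{itemize}
\item[(a)] There is a unique $f\in L^\infty(Q)$ with
\[
\int_Qf\,(\partial_t\psi+u\cdot\nabla\psi)\,dxdt+\int_\Omega f_0\psi(0)\,dx=0\qquad\text{for all }\psi\in\mathcal D([0,T)\times\R^3).
\]
It belongs to $C([0,T];L^p(\Omega))$ for all $1\le p<\infty$.
\item[(b)] If $u_k\wto u$ in $L^2(0,T;V_0^1)$, the corresponding solutions converge to $f$ in $C([0,T];L^p(\Omega))$.
\item[(c)] The solution $\Psi$ with initial value $x$ is, for each $t$, a measure preserving map of $\Omega$, and $f=f_0\circ\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (c)]
As $\Omega$ is Lipschitz, $u$ is a limit in $L^2(0,T;V^1_0)$ of smooth, compactly supported, divergence-free fields $u_k$. For these the assertion is classical. By (b), $\Psi_k(t)\to\Psi(t)$ in $L^2(\Omega)$, so $\int_\Omega\varphi\circ\Psi(t)\,dx=\int_\Omega\varphi\,dx$ for all $\varphi\in C(\overline\Omega)$. Thus $\Psi(t)$ is measure preserving. The identity $f=f_0\circ\Psi$ follows from (b) and Lemma \ref{comp}(a).
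\end{proof}

\begin{lemma}\label{maxwell}
(a) If $O$ is a ball, every divergence-free $G\in L^2(O)$ with $\curl G\in L^2(O)$ and vanishing tangential trace satisfies $\|G\|_{H^1(O)}\le C(\|G\|_{L^2(O)}+\|\curl G\|_{L^2(O)})$.

(b) Let $\mathcal N:=\{b\in L^2(\Omega):\curl b=0\}$ and let $P$ be the orthogonal projection of $L^2(\Omega)$ onto $\mathcal N^\perp$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|PG\|_{L^2}\le\varepsilon\|\curl G\|_{L^2}+C_\varepsilon\|\curl G\|_{H^{-2}}\qquad\text{for all }G\in H(\curl).
\]
\end{lemma}

\begin{proof}
Part (a) is Gaffney's inequality, see \cite[Section 2]{ABDG}. For (b) we use that, on a bounded Lipschitz domain, $H(\curl)\cap L^2_\nn$ embeds compactly into $L^2(\Omega)$, see \cite{W} or \cite[Section 2]{ABDG}. Note that $\curl PG=\curl G$, and that $\mathcal N^\perp\subset L^2_\nn$ because $\mathcal N$ contains all gradients.

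If (b) failed for some $\varepsilon$, there would be $G_k\in\mathcal N^\perp$ with $\|G_k\|_{L^2}=1$, $\|\curl G_k\|_{L^2}\le1/\varepsilon$ and $\curl G_k\to0$ in $H^{-2}(\Omega)$. A subsequence would converge in $L^2(\Omega)$ to an element of $\mathcal N\cap\mathcal N^\perp$ of norm one, which is impossible.
\end{proof}

\end{document}
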